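\documentclass{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\Rn}{{\mathbb{R}^n}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{{p(\cdot)}}
\newcommand{\q}{{q(\cdot)}}
\newcommand{\pp}[1]{{p_{#1}(\cdot)}}
\newcommand{\PP}{\mathcal{P}(\Rn)}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}

\title[Interpolation with variable exponents]{Real and Marcinkiewicz interpolation\\ with variable exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We describe the real interpolation space $(L_{p_0(\cdot)},L_{p_1(\cdot)})_{\theta,q}$ for two arbitrary variable exponents and determine exactly when it is the expected Lorentz space of Kempka and Vyb\'\i ral. We also find all pairs of exponents for which the Marcinkiewicz interpolation theorem holds. They take only finitely many values. Nevertheless, Marcinkiewicz interpolation with $L_\infty$ is always valid for the Hardy--Littlewood maximal operator $M$. As a consequence, $M$ is bounded on $L_{p(\cdot)}(\Rn)$ if and only if $p^->1$ and $M$ is of weak type on this space. No regularity or boundedness of the exponents is assumed.
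\end{abstract}
\maketitle

\section{Introduction}

Real interpolation of two Lebesgue spaces produces a Lorentz space. This fact lies behind the Marcinkiewicz theorem, and hence behind the usual passage from weak to strong estimates for the Hardy--Littlewood maximal operator $M$, cf. \cite{BL,Gr}.

Kempka and Vyb\'\i ral \cite{KV} asked how much of this survives for Lebesgue spaces with variable exponents. They defined Lorentz spaces $L_{\p,\q}(\Rn)$ and proved in \cite[Theorem 8]{KV} that
\begin{equation}\label{eq:KV}
(L_{\p,q_0(\cdot)},L_\infty)_{\theta,q}=L_{\p/(1-\theta),q}\qquad\text{if }p^+<\infty .
\end{equation}
They also answered \cite[Question 2.8]{DHN} by constructing a pair of exponents for which the Marcinkiewicz theorem fails. They left open whether $p^+<\infty$ is needed, what happens for two variable endpoints, and whether weak estimates can still be interpolated for $M$. Formula \eqref{eq:KV} was later carried over to Hardy spaces and adapted sequences \cite{ZYY,U1}, with $L_\infty$ remaining one of the endpoints. Subcouples of $(L_{\pp0},L_{\pp1})$ are studied in \cite{U2}.

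The boundedness of $M$ on $L_\p(\Rn)$ has been characterized in several ways when $1<p^-\le p^+<\infty$. Diening \cite{D} showed that it is equivalent to the uniform boundedness of averaging operators over disjoint cubes; see \cite{Sh} for a short proof. Further criteria in this range are due to Lerner \cite{L23,L26a,L26b} and to Gon\c calves, Oikari and Roberts \cite{GOR}. For unbounded exponents, sufficient conditions are given in \cite{CDF,ADK}. The weak type inequality was characterized for radially decreasing exponents in \cite{L10}. As far as we know, it has remained open whether weak type implies strong type, even for $1<p^-\le p^+<\infty$.

The aim of this paper is to settle these questions for arbitrary measurable exponents. Let $1/p=(1-\theta)/p_0+\theta/p_1$. Theorem \ref{thm:descr} gives an explicit quasi-norm on $(L_{\pp0},L_{\pp1})_{\theta,q}$, and Theorem \ref{thm:crit} gives a necessary and sufficient condition for this space to be $L_{\p,q}$. It follows (Corollary \ref{cor:lorentz}) that
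$$
(L_{\pp0,q_0(\cdot)},L_{\pp1,q_1(\cdot)})_{\theta,q}=L_{\p,q}
$$
holds for all second indices if and only if $p_0/p_1$ takes on $\{p<\infty\}$ only finitely many values, none of them equal to $1$. In particular, \eqref{eq:KV} is true for $p^+=\infty$. Theorem \ref{thm:marc} lists all pairs for which \cite[Question 2.8]{DHN} has a positive answer, and they all consist of simple functions. In spite of this, Theorem \ref{thm:max} shows that for every $p:\Rn\to[1,\infty]$
$$
M:L_\p\to L_{\p,\infty}\quad\Longrightarrow\quad M:L_{s\p}\to L_{s\p}\ \text{ for all }s>1.
$$
By Theorem \ref{thm:weakstrong}, one may take $s=1$ if $p^->1$. This also extends Diening's criterion to unbounded exponents.

Section 2 contains the definitions and Section 3 some elementary estimates. Real interpolation is treated in Section 4. Section 5 deals with the Marcinkiewicz theorem, first for general operators and then for $M$. We close with open problems in Section 6. The origins of the methods are indicated next to the proofs.

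\section{Known and new definitions}

All function spaces are over $\Rn$, all sets are measurable, and null sets are ignored.

\subsection{Lebesgue and Lorentz spaces with variable exponents}
Let $\PP$ be the class of measurable $p:\Rn\to(0,\infty]$ with $p^->0$, where $p^-$ and $p^+$ are the essential infimum and supremum of $p$. We put $t^\infty=0$ for $0\le t\le1$ and $t^\infty=\infty$ for $t>1$, and we write $\int|f|^p$ for $\int_\Rn|f(x)|^{p(x)}dx$. The space $L_\p$ is given by
$$
\|f\|_\p=\inf\Bigl\{\lambda>0:\int(|f|/\lambda)^p\le1\Bigr\}.
$$
We use the following standard facts freely, see \cite{DHHR}. One has $\|f\|_\p\le1$ if and only if $\int|f|^p\le1$. The quasi-norm has the Fatou property, its power of order $\min(1,p^-)$ is countably subadditive, and $\|f\|_{s\p}^s=\||f|^s\|_\p$.

For $0<q\le\infty$, the Lorentz space $L_{\p,q}$ of \cite{KV} is given, up to equivalence, by
$$
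\|f\|_{\p,q}=\bigl\|\bigl(2^l\|\chi_{\{|f|>2^l\}}\|_\p\bigr)_{l\in\Z}\bigr\|_{\ell_q}.
$$
For $q\in\PP$, the space $L_{\p,\q}$ is obtained by measuring $(2^l\chi_{\{|f|>2^l\}})_l$ in the mixed space $\ell_\q(L_\p)$. We need only the following results of \cite[Section 3]{KV}:
\begin{equation}\label{eq:sandwich}
L_{\p,q^-}\hookrightarrow L_{\p,\q}\hookrightarrow L_{\p,\infty},\qquad L_{\p,\p}=L_\p,\qquad L_{\infty,\q}=L_\infty .
\end{equation}

\subsection{Pairs of exponents}\label{sec:pairs}
Whenever $p_0,p_1\in\PP$ and $0<\theta<1$ are given, we put
$$
\frac1p=\frac{1-\theta}{p_0}+\frac\theta{p_1},\qquad \Omega=\{p<\infty\},\qquad
\gamma=p\Bigl(\frac1{p_0}-\frac1{p_1}\Bigr)\ \text{ on }\Omega,
$$
and $\kappa=\frac12\min(\theta,1-\theta)$. Outside $\Omega$ we have $p_0=p_1=\infty$. On $\Omega$,
\begin{equation}\label{eq:gamma}
p/p_i=1+(\theta-i)\gamma\quad(i=0,1),\qquad \kappa|\gamma|\le1/2 .
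\end{equation}
In terms of $\rho=p_0/p_1\in[0,\infty]$, we have $\gamma=(1-\rho)/(1-\theta+\theta\rho)$. Thus $\gamma$ is an injective function of $\rho$, and it vanishes exactly where $p_0=p_1$.

\begin{dfn}
For a measurable function $f$, $k\in\Z$ and $a>0$, let
\begin{align*}
S_k(a)&=\bigl\{x\in\Omega: f(x)\ne0,\ 2^{k-1}\le(a/|f(x)|)^{\gamma(x)}\le2^{k+1}\bigr\},\\
a_k(f)&=\sup\bigl\{a>0:\|f\chi_{S_k(a)}\|_\p>a\bigr\},\qquad\sup\emptyset=0.
\end{align*}
\end{dfn}
The numbers $a_k(f)$ will play the role that $t^{1/p}f^*(t)$ has for constant exponents. The next definition provides our test functions.

\begin{dfn}
Let $t>0$. A function $h\ge0$ vanishing outside $\Omega$ is a \emph{$t$-block} if $t/2\le h^{-\gamma}\le2t$ on $\{h>0\}$. It is a \emph{$t$-atom} if in addition $\int h^p=1$. An atom is \emph{exact} if $h^{-\gamma}=t$ on $\{h>0\}$.

Non-negative functions $h_1,\dots,h_N$ are \emph{separated} if they have disjoint supports and $h_j(x)/h_m(y)\notin(1/2,2)$ whenever $j\ne m$ and both values are positive.
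\end{dfn}

\section{Basic estimates}

We start with sums of disjointly supported functions. Part (iii) below is a version of Nakano's criterion \cite{N} for the coincidence of two sequence spaces.

\begin{lem}\label{lem:sums}
Let $p\in\PP$ and $0<q\le\infty$.
\begin{itemize}
\item[(i)] With $D_l=\{2^l<|f|\le2^{l+1}\}$ we have $\|f\|_{\p,q}\approx\|(\|f\chi_{D_l}\|_\p)_l\|_{\ell_q}$. In particular, $\|\sum_jh_j\|_{\p,q}\approx\|(\|h_j\|_{\p,q})_j\|_{\ell_q}$ for separated functions $h_j$.
\item[(ii)] If $f_1,\dots,f_N$ have disjoint supports, on which $0\le v\le1/p\le w$, then
$$N^v\min_j\|f_j\|_\p\le\Bigl\|\sum_jf_j\Bigr\|_\p\le N^w\max_j\|f_j\|_\p .$$
\item[(iii)] Let $f_1,f_2,\dots$ have disjoint supports in $\{p<\infty\}$, and let $|1/p-1/q|\le\delta_j$ on the support of $f_j$. If $\sum_{\delta_j>0}c^{1/\delta_j}\le C_0$ for some $0<c<1$, then $\|\sum_jf_j\|_\p\approx\|(\|f_j\|_\p)_j\|_{\ell_q}$, with constants depending only on $c,C_0,p^-,q$.
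\end{itemize}
\end{lem}
\begin{proof}
(i) One inequality is obvious. For the other, let $r=\min(1,p^-)$. Then
$$(2^l\|\chi_{\{|f|>2^l\}}\|_\p)^r\le\sum_{j\ge0}2^{-jr}\|f\chi_{D_{l+j}}\|_\p^r,$$
and convolution with a geometrically decaying sequence is bounded on $\ell_{q/r}$. If $f$ is a sum of separated functions, each $D_l$ meets at most one of their supports.

(ii) If all $\|f_j\|_\p\le1$, then $\int(N^{-w}|f_j|)^p\le1/N$. If all $\|f_j\|_\p>1$ and $v>0$, then $\int(N^{-v}|f_j|)^p>1/N$. Now sum over $j$. The lower bound for $v=0$ is trivial.

(iii) We omit zero terms and put $y_j=\|f_j\|_\p$ and $\eps_j=c^{1/\delta_j}$, with $\eps_j=0$ if $\delta_j=0$. For every positive $m\in[\eps_j,1]$ we have $c\le m^{1/p-1/q}\le1/c$ on the support of $f_j$.

If $\|y\|_{\ell_q}\le1$, take $m_j=\max(y_j^q,\eps_j)\in(0,1]$. Then $cy_j\le cm_j^{1/q}\le m_j^{1/p}$, so $\int(c|f_j|)^p\le m_j$. If instead $\int|\sum_jf_j|^p\le1$, take $m_j=\max(\int|f_j|^p,\eps_j)$. Then $\int(cm_j^{-1/q}|f_j|)^p\le1$, so $y_j\le m_j^{1/q}/c$. In both cases $\sum_jm_j\le1+C_0$, which gives the two inequalities.
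\end{proof}

The next two lemmas use the notation of Section \ref{sec:pairs}.

\begin{lem}\label{lem:block}
Let $h$ be a $t$-block and $i\in\{0,1\}$. If $\int h^p\le1$, then $\|h\|_{\pp i}\le2t^{\theta-i}$. If $\int h^p\ge1/2$, then $\|h\|_{\pp i}\gtrsim t^{\theta-i}$.
\end{lem}
\begin{proof}
Let $H=h^{p/p_i}\chi_{\{h>0\}}$. By \eqref{eq:gamma}, $H=h\cdot(h^{-\gamma})^{i-\theta}$ on $\{h>0\}$, so $h$ and $t^{\theta-i}H$ agree up to a factor $2$. On $\{h>0\}$ we have $H=1$ where $p_i=\infty$, and $H^{p_i}=h^p$ elsewhere. Hence $\|H\|_{\pp i}\le1$ in the first case and $\|H\|_{\pp i}\ge2^{-1/p_i^-}$ in the second.
\end{proof}

\begin{lem}\label{lem:atoms}
Let $A\subset\Omega$ have positive measure.
\begin{itemize}
\item[(i)] The set $A$ supports an exact $t$-atom for all small $t$ if $\gamma>0$ on $A$, and for all large $t$ if $\gamma<0$ on $A$. It does so for all $t$ if $|A|=\infty$ and both $p$ and $\gamma\neq0$ are constant on $A$.
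\item[(ii)] If the essential range of $\gamma|_A$ contains $N$ non-zero points of the same sign, then $A$ supports $N$ separated exact $t$-atoms for some $t$.
\item[(iii)] If $\gamma$ equals a constant $s$ on $A$ and $|s|\le1/N$, then $A$ supports $N$ separated $t$-atoms for some $t$. They can be taken exact if $s=0$.
\end{itemize}
\end{lem}
\begin{proof}
(i) In each case $\int_At^{-p/\gamma}>1$ for the stated $t$. Choose $E\subset A$ with $\int_Et^{-p/\gamma}=1$ and take $h=t^{-1/\gamma}\chi_E$.

(ii) Surround the points by disjoint compact intervals $I_j$ not containing $0$, and apply (i) to $A\cap\gamma^{-1}(I_j)$ with a common $t$. The values of $\log h_j$ lie in $\{s^{-1}\log(1/t):s\in I_j\}$. These sets are far apart when $|\log t|$ is large.

(iii) For large $\lambda$ there are disjoint $E_1,\dots,E_N\subset A$ with $\int_{E_j}(2^j\lambda)^p=1$. Take $h_j=2^j\lambda\chi_{E_j}$ and $t=\lambda^{-s}$.
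\end{proof}

\section{Real interpolation}

For a compatible couple $(X_0,X_1)$ of quasi-Banach spaces, let
$$K(f,t)=\inf\{\|f_0\|_{X_0}+t\|f_1\|_{X_1}:f=f_0+f_1\}.$$
The space $(X_0,X_1)_{\theta,q}$ carries the quasi-norm $\|f\|_{\theta,q}=\|(2^{-k\theta}K(f,2^k))_{k\in\Z}\|_{\ell_q}$. It satisfies
$$\sup_{t>0}t^{-\theta}K(f,t)\lesssim\|f\|_{\theta,q}\lesssim\|f\|_{X_0}^{1-\theta}\|f\|_{X_1}^\theta,$$
see \cite{BL}. Unless stated otherwise, $X_i=L_{\pp i}$. Our first result is reminiscent of Gilbert's description \cite{Gi} of the interpolation spaces between weighted $L_p$ spaces, although here the blocks depend on $f$.

\begin{thm}\label{thm:descr}
Let $p_0,p_1\in\PP$, $0<\theta<1$ and $0<q\le\infty$. Then, for all measurable $f$,
$$
\|f\|_{\theta,q}\approx\|(a_k(f))_{k\in\Z}\|_{\ell_q}+\|f\chi_{\Rn\setminus\Omega}\|_\infty .
$$
\end{thm}
\begin{proof}
Since $K(f,t)\approx K(f\chi_\Omega,t)+\min(1,t)\|f\chi_{\Rn\setminus\Omega}\|_\infty$, we may assume that $f$ vanishes outside $\Omega$. We write $a_k=a_k(f)$ and prove
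\begin{equation}\label{eq:K}
a_k\lesssim2^{-k\theta}K(f,2^k)\lesssim a_k^*:=\sup_j2^{-\kappa|j-k|}a_j .
\end{equation}
This suffices, because $\|a^*\|_{\ell_q}\lesssim\|a\|_{\ell_q}$ for every non-negative sequence $a$.

\emph{Step 1.} Let $\|f\chi_{S_k(a)}\|_\p>a$. Then $h=|f|\chi_{S_k(a)}/a$ is a $2^k$-block with $\int h^p>1$. If $f=f_0+f_1$, the sets $Z_i=\{|f_i|\ge|f|/2\}$ cover $\Rn$, so $\int_{Z_i}h^p\ge1/2$ for some $i$. Lemma \ref{lem:block} gives $2^{ki}\|f_i\|_{\pp i}\gtrsim a2^{k\theta}$. This proves the first inequality in \eqref{eq:K}.

\emph{Step 2.} We call positive numbers $(b_j)_{j\in J}$, $J\subset\Z$, \emph{slowly varying} if $b_j\le2^{\kappa|j-m|}b_m$ for all $j,m\in J$. For such numbers and $f(x)\ne0$, put
$$\psi_x(j)=j-\gamma(x)\log_2(b_j/|f(x)|).$$
Then $x\in S_j(b_j)$ if and only if $|\psi_x(j)|\le1$. By \eqref{eq:gamma},
\begin{equation}\label{eq:psi}
\tfrac12(j-m)\le\psi_x(j)-\psi_x(m)\le\tfrac32(j-m)\qquad\text{for }j>m.
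\end{equation}
Hence $S_j(b_j)\cap S_m(b_m)=\emptyset$ if $|j-m|\ge5$. If $J=\Z$, these sets cover $\{f\ne0\}$.

\emph{Step 3.} Fix $k$ and $b>a_k^*$. The numbers $b_j=2^{\kappa|j-k|}b$, $j\in\Z$, are slowly varying, and $b_j>a_j$. Thus $\|f\chi_{S_j(b_j)}\|_\p\le b_j$, and Lemma \ref{lem:block} yields
$$\|f\chi_{S_j(b_j)}\|_{\pp i}\le2b\,2^{\kappa|j-k|}2^{j(\theta-i)}.$$
Let $f_0$ be the restriction of $f$ to $\bigcup_{j\le k}S_j(b_j)$. Then $f_1=f-f_0$ is supported in $\bigcup_{j>k}S_j(b_j)$. As $\kappa<\min(\theta,1-\theta)$, summing two geometric series gives $\|f_i\|_{\pp i}\lesssim b2^{k(\theta-i)}$. This proves the second inequality in \eqref{eq:K}.
\end{proof}

We now compare this space with $L_{\p,q}$. For $\eps>0$, let $R_\eps$ be the essential range of $\gamma$ on
$$H_\eps=\{x\in\Omega:|1/p(x)-1/q|>\eps\}.$$

\begin{thm}\label{thm:crit}
Let $p_0,p_1\in\PP$, $0<\theta<1$ and $0<q\le\infty$. Then
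\begin{equation}\label{eq:id}
(L_{\pp0},L_{\pp1})_{\theta,q}=L_{\p,q}
\end{equation}
holds with equivalent quasi-norms if and only if there is $C\ge1$ such that
\begin{equation}\label{eq:cond}
\sum_{s\in R_\eps}\frac1{|s|}\le C^{1/\eps}\qquad\text{for all }0<\eps<1 .
\end{equation}
\end{thm}
Here $1/0=\infty$. Since $\gamma$ is bounded, \eqref{eq:cond} forces each $R_\eps$ to be finite and to avoid $0$.
\begin{proof}
\emph{Step 1.} Assume \eqref{eq:cond}. Both spaces are $L_\infty$ outside $\Omega$, so let $f$ vanish there. We claim that, uniformly over slowly varying $(b_k)_{k\in J}$,
\begin{equation}\label{eq:claim}
\bigl\|(\|f\chi_{S_k}\|_\p)_{k\in J}\bigr\|_{\ell_q}\approx\|f\chi_S\|_{\p,q},\qquad\text{where } S_k=S_k(b_k),\quad S=\bigcup_{k\in J}S_k.
\end{equation}
After splitting $J$ into residue classes modulo $5$, we may assume that the $S_k$ are disjoint.

Partition $\Omega$ into $\Omega\cap\{p=q\}$ and the sets $G_{m,s}$, $m\ge1$, $s\in R_{2^{-m}}$. Here $G_{m,s}$ consists of those $x$ for which $\gamma(x)=s$ and $m$ is the least positive integer with $x\in H_{2^{-m}}$. On $G_{m,s}$ we have $|1/p-1/q|\le\delta_m:=C_12^{-m}$ with a fixed $C_1$. For small $c>0$, condition \eqref{eq:cond} gives
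\begin{equation}\label{eq:sum}
\sum_{m\ge1}\sum_{s\in R_{2^{-m}}}|s|^{-1}c^{1/\delta_m}\le\sum_{m\ge1}(Cc^{1/C_1})^{2^m}<\infty .
\end{equation}

Consider the pieces $f\chi_{S_k\cap D_l\cap G}$, where $G$ runs through the partition and $D_l$ is as in Lemma \ref{lem:sums}. On $S_k\cap G_{m,s}$ the values of $\log_2|f|$ lie in an interval of length $2/|s|$. So this set meets $O(1/|s|)$ of the sets $D_l$. As $x$ runs through $D_l\cap G_{m,s}$, each $\psi_x(k)$ varies by at most $|s|$. By \eqref{eq:psi}, this set meets at most $5+2|s|=O(1/|s|)$ of the sets $S_k$.

In view of \eqref{eq:sum}, Lemma \ref{lem:sums}(iii) therefore applies with uniform constants to the pieces of each $f\chi_{S_k}$, and also to the pieces of each $f\chi_{S\cap D_l}$. Together with Lemma \ref{lem:sums}(i), this shows that both sides of \eqref{eq:claim} are equivalent to the $\ell_q$ sum of the $L_\p$ quasi-norms of all pieces.

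\emph{Step 2.} We deduce \eqref{eq:id} from Theorem \ref{thm:descr}. If $0<\|f\|_{\theta,q}<\infty$, the numbers $b_k=2a_k^*>a_k$, $k\in\Z$, are slowly varying. Then $S=\{f\neq0\}$, and \eqref{eq:claim} gives $\|f\|_{\p,q}\lesssim\|b\|_{\ell_q}\lesssim\|f\|_{\theta,q}$.

Conversely, let $I\subset\Z$ be finite, and let $b_k>0$ satisfy $\|f\chi_{S_k(b_k)}\|_\p>b_k$ for $k\in I$. These numbers are slowly varying on
$$J=\{j\in I:b_m\le2^{\kappa|m-j|}b_j\text{ for all }m\in I\}.$$
For $k\in I$, any $j\in I$ maximizing $2^{-\kappa|j-k|}b_j$ belongs to $J$, by the triangle inequality. So $b_k\le\max_{j\in J}2^{-\kappa|j-k|}b_j$, and \eqref{eq:claim} gives
$$\|b\|_{\ell_q(I)}\lesssim\|b\|_{\ell_q(J)}\lesssim\|f\|_{\p,q}.$$
Taking the supremum over $I$ and $b$, we obtain $\|(a_k(f))_k\|_{\ell_q}\lesssim\|f\|_{\p,q}$.

\emph{Step 3.} Assume \eqref{eq:id} and fix $0<\eps<1$. Split $H_\eps$ into $O(\eps^{-2})$ sets, on each of which $v_i\le1/p_i\le v_i+\eps/2$ for some numbers $v_0,v_1\ge0$. Let $A$ be one of them, and put $v=(1-\theta)v_0+\theta v_1$. If $g=h_1+\dots+h_N$ is a sum of separated $t$-atoms supported in $A$, we claim that
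\begin{equation}\label{eq:N}
N^v\lesssim\|g\|_{\theta,q}\lesssim N^{v+\eps/2},
\end{equation}
with constants independent of $\eps$, $A$, $t$ and $N$.

Lemmas \ref{lem:sums}(ii) and \ref{lem:block} give $\|g\|_{\pp i}\le2N^{v_i+\eps/2}t^{\theta-i}$, which implies the upper bound. Next, let $g=g_0+g_1$ and $Z_i=\{|g_i|\ge g/2\}$. For one value of $i$, at least $N/2$ of the atoms satisfy $\int_{Z_i}h_j^p\ge1/2$. The same lemmas then give $\|g_i\|_{\pp i}\gtrsim N^{v_i}t^{\theta-i}$. For $u=tN^{v_0-v_1}$ we obtain $u^{-\theta}K(g,u)\gtrsim N^v$, and \eqref{eq:N} follows.

The case $N=1$ and \eqref{eq:id} show that $\|h_j\|_{\p,q}\approx1$. Hence $\|g\|_{\theta,q}\approx\|g\|_{\p,q}\approx N^{1/q}$ by Lemma \ref{lem:sums}(i). The interval $[v,v+\eps/2]$ contains the values of $1/p$ on $A$, so its distance from $1/q$ is at least $\eps/2$. Thus \eqref{eq:N} forces $N\le N_0:=C_2^{1/\eps}$ with a fixed $C_2\geq 1$.

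By Lemma \ref{lem:atoms}(ii), the essential range of $\gamma|_A$ has at most $2N_0+1$ points. Each of these points $s$ is then attained on a set of positive measure, and Lemma \ref{lem:atoms}(iii) gives $1/|s|\le N_0+1$. So the sum in \eqref{eq:cond} is $O(\eps^{-2}N_0^2)$, which proves \eqref{eq:cond}.
\end{proof}

\begin{cor}\label{cor:lorentz}
Let $p_0,p_1\in\PP$ and $0<\theta<1$. The following are equivalent.
\begin{itemize}
\item[(i)] $(L_{\pp0,q_0(\cdot)},L_{\pp1,q_1(\cdot)})_{\theta,q}=L_{\p,q}$ for all $q_0,q_1\in\PP$ and all $0<q\le\infty$.
\item[(ii)] Formula \eqref{eq:id} holds for two different values of $q$.
\item[(iii)] On $\Omega$, the ratio $p_0/p_1$ takes finitely many values, all in $[0,\infty]\setminus\{1\}$.
\end{itemize}
\end{cor}
\begin{proof}
Taking $q_i=p_i$ shows that (i) implies (ii). Under (ii), the two corresponding sets $H_\eps$ cover $\Omega$ for small $\eps$, so \eqref{eq:cond} gives (iii).

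Assume (iii). For a pair $(\pi,\infty)$ the function $\gamma$ is a non-zero constant, so Theorem \ref{thm:crit} gives
\begin{equation}\label{eq:infty}
Y_{\vartheta,r}:=(L_{\pi(\cdot)},L_\infty)_{\vartheta,r}=L_{\pi(\cdot)/(1-\vartheta),r}
\end{equation}
for all $\pi\in\PP$, $0<\vartheta<1$ and $0<r\le\infty$. Put also $Y_{1,r}=L_\infty$. The reiteration theorem \cite[Theorem 3.11.5]{BL} states that
$$(Y_{\vartheta_0,q_0},Y_{\vartheta_1,q_1})_{\theta,q}=Y_{(1-\theta)\vartheta_0+\theta\vartheta_1,q}\qquad\text{if }\vartheta_0\ne\vartheta_1.$$

By \eqref{eq:sandwich}, it suffices to prove (i) for constant $q_0,q_1$. All spaces involved are finite direct sums of their restrictions to $\Rn\setminus\Omega$ and to the level sets of $\gamma$. On $\Rn\setminus\Omega$ they equal $L_\infty$. On a level set of $\gamma$, take $\pi=\kappa p$. By \eqref{eq:gamma}, the numbers $\vartheta_i=1-\kappa p/p_i\in[1/2,1]$ are distinct constants there, and $1/p_i=(1-\vartheta_i)/\pi$. Now (i) follows from \eqref{eq:infty} and reiteration.
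\end{proof}

\begin{rem}
(i) The choice $p_1=\infty$ removes the assumption $p^+<\infty$ from \eqref{eq:KV}. This special case is close to the interpolation theory of capacitary Lorentz spaces, cf. \cite{CMS}.

(ii) Smoothness does not help. For $p_0(x)=2+e^{-|x|^2}$ and $p_1=4$, formula \eqref{eq:id} fails for all $\theta$ and $q$. On the other hand, it always holds if $p$ is constant and $q=p$.
\end{rem}

\section{Marcinkiewicz interpolation}

In this section all exponents take values in $[1,\infty]$. An operator $T$ is \emph{sublinear} if $|T(f+g)|\le|Tf|+|Tg|$ and $|T(cf)|=|c||Tf|$. It is of \emph{weak type $\p$} if
$$\lambda\|\chi_{\{|Tf|>\lambda\}}\|_\p\le W\|f\|_\p$$
for some $W$ and all $f\in L_\p$, $\lambda>0$.

\subsection{General operators}
We use the classical theorem in the following form, cf. \cite[Corollary 1.4.21]{Gr}. Let a sublinear operator map $L_{u_i}(B)$ boundedly to $L_{v_i,\infty}(A)$, $i=0,1$, with constant exponents $u_0\ne u_1$ and $v_0\ne v_1$. If the interpolated exponents satisfy $u_\theta\le v_\theta$, then it maps $L_{u_\theta}(B)$ boundedly to $L_{v_\theta}(A)$.

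The counterexample in \cite{KV} exploits Hunt's observation \cite{H} that $u_\theta\le v_\theta$ cannot be omitted. Step 3 below develops that idea. Step 2 exhibits a different obstruction, which is present even when $p$ is constant. We keep the notation of Section \ref{sec:pairs}.

\begin{thm}\label{thm:marc}
Let $p_0,p_1:\Rn\to[1,\infty]$ be measurable and $0<\theta<1$. The following are equivalent.
\begin{itemize}
\item[(i)] Every sublinear operator on $L_{\pp0}+L_{\pp1}$ of weak types $\pp0$ and $\pp1$ is bounded on $L_\p$.
\item[(ii)] The same holds for every positive linear operator.
\item[(iii)] The exponents $p_0,p_1$ take finitely many values, $p_0\ne p_1$ on $\Omega$, and $p$ is constant on each of the sets $\{p_0<p_1\}$ and $\{p_0>p_1\}$. Moreover, if $|\Omega|=\infty$, then $p$ is constant on $\Omega$.
\end{itemize}
\end{thm}
\begin{proof}
Clearly (i) implies (ii). In Steps 1--3 we assume (ii) and prove (iii).

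\emph{Step 1.} Let $W(T)$ be the larger of the two best weak type constants of $T$, and let $\|T\|$ be its norm on $L_\p$. Then $\|T\|\lesssim W(T)$ for positive linear $T$. Otherwise we could choose such operators $T_m$ with $W(T_m)\le1$ and $\|T_m\|\ge8^m$, and put $T=\sum_{m\ge1}4^{-m}T_m$. For $f\ge0$ we have $\{Tf>\lambda\}\subset\bigcup_m\{T_mf>2^m\lambda\}$. So the series converges a.e. and $W(T)\le1$, whereas $\|T\|\ge2^m$ for all $m$.

Let $g$ be an exact $t$-atom. On its support, $g^{p-1}=t^{i-\theta}(g^{p})^{1-1/p_i}$ by \eqref{eq:gamma}. Young's inequality therefore gives $\int_{\{g>0\}}|f|g^{p-1}\le2t^{i-\theta}\|f\|_{\pp i}$.

Now let $g_j$ and $h_j$ be exact $t_j$-atoms, $j=1,\dots,N$, where the $h_j$ have disjoint supports. Put
$$
Tf=\sum_{j=1}^Nh_j\int_{\{g_j>0\}}fg_j^{p-1},\qquad\text{so that}\qquad|Tf|\le2\|f\|_{\pp i}\sum_{j=1}^Nt_j^{i-\theta}h_j .
$$
Suppose that
\begin{equation}\label{eq:sep}
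\text{for each $i$, the $t_j^{i-\theta}h_j$ are separated or $p_i=\infty$ on their supports.}
\end{equation}
By Lemmas \ref{lem:block} and \ref{lem:sums}(i), the last sum then has quasi-norm $O(1)$ in $L_{\pp i,\infty}$. Hence $\|T\|\lesssim W(T)\lesssim1$, uniformly in $N$ and in the atoms.

\emph{Step 2.} Let $h_1,\dots,h_N$ be separated exact $t$-atoms supported in $\{p\le P\}$, where $P<\infty$. Take $g_j=h_1$ for all $j$. Then \eqref{eq:sep} holds and $Th_1=\sum_jh_j$, so $N^{1/P}\lesssim1$ by Lemma \ref{lem:sums}(ii). By Lemma \ref{lem:atoms}(ii) and (iii), $\gamma$ takes only finitely many values on $\{p\le P\}$, and none of them is $0$.

\emph{Step 3.} Suppose that $p$ is not constant on $\{\gamma>0\}=\{p_0<p_1\}$. This set then has subsets $A,B$ of positive measure with $p\le\alpha$ on $A$ and $p\ge\beta>\alpha$ on $B$. By Step 2 we may assume that $\gamma$ equals a constant $s$ on $A$.

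Split each of $A$ and $B$ into $N$ parts of positive measure. For small $t_j$, choose exact $t_j$-atoms $h_j$ and $g_j$ in the $j$-th part of $A$ and of $B$, respectively. On its support, $t_j^{i-\theta}h_j$ equals $t_j^{-p/(sp_i)}$, and $p/p_i$ is constant on $A$. So \eqref{eq:sep} holds if the $t_j$ decrease fast enough. Since $T\sum_jg_j=\sum_jh_j$, Lemma \ref{lem:sums}(ii) gives $N^{1/\alpha}\lesssim N^{1/\beta}$. This is false for large $N$.

The set $\{\gamma<0\}$ is treated in the same way, with large $t_j$. Thus $p$ is bounded on $\Omega$, and Step 2 shows that $p_0,p_1$ take finitely many values.

If $|\Omega|=\infty$, one level set of $(p_0,p_1)$ in $\Omega$ splits into $N$ parts of infinite measure. These support exact $t$-atoms for all $t$. This level set can therefore serve as $A$ or as $B$ against any other one in $\Omega$, whatever the signs of $\gamma$. Hence $p$ is constant on $\Omega$.

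\emph{Step 4.} Assume (iii) and let $T$ be as in (i). It suffices to bound $f\mapsto\chi_AT(f\chi_B)$ from $L_p(B)$ to $L_p(A)$ for any two level sets $A,B$ of $(p_0,p_1)$.

If $A=\Rn\setminus\Omega$, use $L_p(B)\hookrightarrow L_{p_0}(B)+L_{p_1}(B)$. If $B=\Rn\setminus\Omega$ and $A\subset\Omega$, use $L_{p_0,\infty}(A)\cap L_{p_1,\infty}(A)\hookrightarrow L_p(A)$. If $A,B\subset\Omega$ carry the same value of $p$, use the classical theorem. In the remaining case $|\Omega|<\infty$, and $\gamma$ has opposite signs on $A$ and $B$. Then for some $i$ we have $p_i<p$ on $B$ and $p_i>p$ on $A$. So $L_p(B)\hookrightarrow L_{p_i}(B)$ and $L_{p_i,\infty}(A)\hookrightarrow L_p(A)$, which finishes the proof.
\end{proof}

\subsection{The maximal operator}
For $p_1=\infty$, Theorem \ref{thm:marc} says that the Marcinkiewicz theorem fails unless $p_0$ is constant on the set where it is finite. We now show that the maximal operator
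$$Mf(x)=\sup_{Q\ni x}\av{|f|}_Q,\qquad \av f_Q=\frac1{|Q|}\int_Qf,$$
is never a counterexample. Here $Q$ runs over cubes with sides parallel to the axes. From now on, $p$ denotes a single exponent.

\begin{thm}\label{thm:max}
Let $p:\Rn\to[1,\infty]$ be measurable. If $M$ is of weak type $\p$, then $M$ is bounded on $L_{s\p}$ for every $s>1$.
\end{thm}

We first fix some notation. As is well known, $M$ is dominated by a constant times the maximum of the maximal operators of $3^n$ dyadic grids. We fix one grid and call its maximal operator $M_d$. For $0\le f\in L_1$, the set $\{M_df>\lambda\}$ is the disjoint union of the dyadic cubes $R$ that are maximal with $\av f_R>\lambda$. We call them the maximal cubes of this set. They satisfy $\av f_R\le2^n\lambda$.

Let $b=2^{n+1}$. For $0<|E|<\infty$ and $k\ge1$, put
$$U_k=U_k(E)=\{M_d\chi_E>b^{-k}\}.$$
Then $E\subset U_1\subset U_2\subset\cdots$ and $|U_k|\le b^k|E|$. Let $k\le N$ and let $R$ be a maximal cube of $U_N$. Summing over the maximal cubes of $U_k$ inside $R$, we see that $|E\cap R|/|U_k\cap R|\in(b^{-k},2^nb^{-k}]$. Also $|E\cap R|/|R|\in(b^{-N},2^nb^{-N}]$. Therefore
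\begin{equation}\label{eq:density}
2^{-n}b^{k-N}\le\frac{|U_k\cap R|}{|R|}\le2^nb^{k-N}.
\end{equation}

In the next two lemmas, $M$ is of weak type $\p$ with constant $W\ge1$. Consequently, if $g\ge0$ and $U$ is a union of cubes $Q$ with $\av g_Q\ge1$, then
\begin{equation}\label{eq:W}
\|\chi_U\|_\p\le W\|g\chi_U\|_\p .
\end{equation}
We put $B=(2W)^{16}$ and $L=WB$. For $0<\tau<1$ we write
$$z=\log(1/\tau),\qquad \eta=e^{-\sqrt z}.$$

At each level of $M_df$, the weak type inequality only bounds a modular by a constant. The task is to make these bounds summable over the levels. The first lemma shows that $\tau^{p(x)}$ cannot have much mass on a very small portion of a family of cubes.

\begin{lem}\label{lem:thin}
Let $\tau$ be sufficiently small, depending on $W$ and $n$. Let $U$ be a finite union of disjoint dyadic cubes $Q$, with $\int_U(B\tau)^p\le1$. If $E\subset U$ and $|E\cap Q|\le\eta|Q|$ for each of these cubes, then $\int_E\tau^p\le2z^{-2}$.
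\end{lem}
\begin{proof}
Define $P$ by $B^P=z^2$. Then $\int_{U\cap\{p>P\}}\tau^p\le B^{-P}=z^{-2}$. It is therefore enough to derive a contradiction from the assumptions that $p\le P$ on $E$ and $\int_E\tau^p>z^{-2}$.

Let $N$ be the largest integer with $b^{-N}\ge\eta$, so that $N\approx\sqrt z$. In a dyadic cube not contained in one of the cubes $Q$, the set $E$ has density at most $\eta$. Hence $U_N=U_N(E)\subset U$. Moreover, $|E|\le\tau^{-P}\int_E\tau^p\le\tau^{-P}$, so $|U_N|\le|E|/\eta\le\tau^{-P-1}$.

Put $P_1=2P+4$. For $D\subset U_N$ and $0<\lambda\le\mu<\sqrt\tau$, splitting $D$ according to whether $p\le P_1$ gives
$$\int_D\mu^p\le(\mu/\lambda)^{P_1}\int_D\lambda^p+\tau.$$
If $\|\chi_D\|_\p\ge1/\mu$, the left-hand side exceeds $1$ after any increase of $\mu$. So, for these $D,\lambda,\mu$,
\begin{equation}\label{eq:lower}
\|\chi_D\|_\p\ge1/\mu\quad\Longrightarrow\quad\int_D\lambda^p\ge(1-\tau)(\lambda/\mu)^{P_1}.
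\end{equation}

Let $\lambda_k=1/\|\chi_{U_k}\|_\p$. Since $\int_U\tau^p\le1<\int_E(z^2\tau)^p$, we have
$$\tau\le\lambda_N\le\dots\le\lambda_1\le z^2\tau.$$
Choose $k<N$ with $\lambda_{k+1}/\lambda_k\ge z^{-2/(N-1)}$. By \eqref{eq:density}, $U_k$ fills at most half of each maximal cube of $U_{k+1}$. Thus \eqref{eq:W} with $g=2\chi_{U_{k+1}\setminus U_k}$ gives $\|\chi_{U_{k+1}\setminus U_k}\|_\p\ge1/(2W\lambda_{k+1})$.

We may assume that $2Wz^2\tau<\sqrt\tau$. Applying \eqref{eq:lower} to $U_{k+1}\setminus U_k$ and to $U_k$, we obtain
$$
1\ge\int_{U_{k+1}}\lambda_{k+1}^p\ge(1-e^{-z})\Bigl((2W)^{-P_1}+z^{-2P_1/(N-1)}\Bigr).
$$
The first term in the last bracket equals $(2W)^{-4}z^{-1/4}$, by the choice of $B$. The second is $1-O(z^{-1/2}\log^2z)$. So the right-hand side exceeds $1$ for large $z$, a contradiction.
\end{proof}

\begin{lem}\label{lem:key}
Let $r>1$ and $\tau>0$. Let $g$ take values in $\{0\}\cup[1,\infty)$, and let $U$ be a union of disjoint dyadic cubes $Q$ with $\av g_Q\ge1$. If $F=L\tau g^r$ satisfies $\int F^p\le1$, then
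$$
\int_U\tau^p\le\int F^p+\omega(\tau),\qquad
\omega(\tau)=\begin{cases}0,&\tau\ge1,\\ C(1+\log(1/\tau))^{-2},&\tau<1,\end{cases}
$$
where $C$ depends only on $W$, $r$ and $n$.
\end{lem}
\begin{proof}
We may assume that there are finitely many cubes. Since $g\le g^r$, we have $\|g\|_\p\le1/(L\tau)$, and \eqref{eq:W} gives
\begin{equation}\label{eq:apriori}
\int_U(B\tau)^p\le1 .
\end{equation}
This settles the range $\tau_0\le\tau<1$ for any fixed $\tau_0>0$.

\emph{Step 1.} Let $\tau\ge1$. Fix one of the cubes $Q$ and put $m=\av{F^p}_Q\le1/|Q|$. From $y\le1+y^p$ and $\av F_Q\ge L\tau$ we get $m\ge2$. Hence $1/|Q|=m^\alpha$ for some $\alpha\ge1$. The function $G=Fm^{(\alpha-1)/p}\chi_Q$ satisfies $\int G^p=1$. Distinguishing whether $m^{1/p(x)}\le\tau$ or not, we find that
$$F\le\tau Fm^{-1/p}+\tau^{1-\alpha}G\qquad\text{on }Q.$$
Also $\av{Fm^{-1/p}}_Q\le1+\av{F^p}_Q/m=2$. It follows that $\av G_Q\ge(L-2)\tau^\alpha\ge W\tau^\alpha$. Now \eqref{eq:W} gives $\|\tau^\alpha\chi_Q\|_\p\le1$, that is, $\av{(\tau^p)^\alpha}_Q\le m^\alpha$. By Jensen's inequality, $\av{\tau^p}_Q\le m$. It remains to multiply by $|Q|$ and sum over the cubes.

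\emph{Step 2.} Let $\tau$ be so small that Lemma \ref{lem:thin} applies and that $\eps=z^{-1/2}$ satisfies $1-\eps\ge\max(1/2,1/r)$. Note that $\eta^\eps=1/e$ and $\tau^\eps=\eta$. Put
$$w(x)=\tau^{p(x)},\qquad E_Q=\{x\in Q:w(x)>\av w_Q/\eta\},$$
so that $|E_Q|\le\eta|Q|$.

The cubes with $\int_Qw\le\int_QF^p$ contribute at most $\int F^p$ to $\int_Uw$. The cubes with $\int_Qw\le2\int_{E_Q}w$ contribute at most $4z^{-2}$, by Lemma \ref{lem:thin}. Let $V$ be the union of the remaining cubes. For such a cube $Q$ and $1-\eps\le\beta\le1$,
\begin{align*}
\av{w^\beta}_Q&\ge\bigl(\av w_Q/\eta\bigr)^{\beta-1}\av{w\chi_{Q\setminus E_Q}}_Q\ge\frac{\av w_Q^\beta}{2e}\ge\frac{\av{F^p}_Q^\beta}{2e}\\
&\ge\frac{\av{(F^\beta)^p}_Q}{2e}\ge\av{(2W\tau^\beta g)^p}_Q .
\end{align*}
The second line uses Jensen's inequality, $p\geq1$, and $F^\beta\ge L^{1/2}\tau^\beta g\ge4eW\tau^\beta g$. Summing over the cubes, we get
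$$\int_V(2W\tau^\beta g)^p\le\Phi(\beta):=\int_V(\tau^\beta)^p .$$

If $\Phi(\beta)\le1$, then \eqref{eq:W} yields $\|2\tau^\beta\chi_V\|_\p\le1$, and hence $\Phi(\beta)\le1/2$. So $\Phi$ takes no value in $(1/2,1]$ on the interval $[1-\eps,1]$. It is continuous by dominated convergence, and $\Phi(1)\le1$ by \eqref{eq:apriori}. Therefore $\Phi(1-\eps)\le1/2$, and
$$\int_Vw\le\tau^\eps\Phi(1-\eps)\le e^{-\sqrt z}\lesssim z^{-2}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:max}]
By the Fatou property, it is enough to bound $\|M_df\|_{s\p}$ for bounded, compactly supported $f\ge0$ with $\int(f^s)^p\le1$. Fix $1<r<s$. For $k\in\Z$, put
$$V_k=\{M_df>2^{k+1}\},\qquad g_k=2^{-k}f\chi_{\{f>2^k\}},\qquad\tau_k=2^{ks}/L.$$
Then $\av{g_k}_Q\ge1$ on the maximal cubes of $V_k$. The functions
$$F_k=L\tau_kg_k^r=(2^k/f)^{s-r}f^s\chi_{\{f>2^k\}}$$
satisfy $F_k^p\le(2^k/f)^{s-r}(f^s)^p\chi_{\{f>2^k\}}$. Hence $\int F_k^p\le1$ and $\sum_k\int F_k^p\lesssim1$. As $M_df\le2^{k+2}$ on $V_k\setminus V_{k+1}$, Lemma \ref{lem:key} gives
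$$
\int\Bigl(\frac{(M_df)^s}{4^sL}\Bigr)^p\le\sum_k\int_{V_k}\tau_k^p\le\sum_k\int F_k^p+\sum_k\omega(\tau_k)\lesssim1 .
$$
Thus $\|M_df\|_{s\p}\lesssim1$.
\end{proof}

If $p^->1$, the weak type inequality improves itself, and we can reach $s=1$.

\begin{thm}\label{thm:weakstrong}
Let $1<p^-\le p^+\le\infty$. The following are equivalent.
\begin{itemize}
\item[(i)] $M$ is bounded on $L_\p$.
\item[(ii)] The operators $f\mapsto\sum_{Q\in\mathcal F}\av{|f|}_Q\chi_Q$ are bounded on $L_\p$, uniformly over all families $\mathcal F$ of disjoint cubes.
\item[(iii)] $M$ is of weak type $\p$.
\item[(iv)] $M$ is bounded on $L_{\p,q}$ for some, or equivalently for all, $0<q\le\infty$.
\item[(v)] There are $C>0$ and $0<\alpha<1$ such that
$$\|\chi_{\{M\chi_E>\lambda\}}\|_\p\le C\lambda^{-\alpha}\|\chi_E\|_\p$$
for all sets $E$ of finite measure and all $0<\lambda<1$.
\end{itemize}
\end{thm}
\begin{proof}
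Obviously (i) implies (ii). Applying (ii) to the maximal cubes of $\{M_df>\lambda\}$ gives (iii). Condition (iv) with $q=\infty$ also gives (iii).

\emph{Step 1.} Assume (iii), or (iv) with some $q<\infty$. We prove (v). In both cases the numbers
$$\Gamma(N)=\sup_{0<|E|<\infty}\frac{b^{-N}\|\chi_{U_N(E)}\|_\p}{\|\chi_E\|_\p}$$
are bounded, and we claim that they tend to zero. Fix $E$ and put $y_k=b^{-k}\|\chi_{U_k}\|_\p$. By \eqref{eq:density}, $U_N(E)\subset U_{N-k+1}(U_k(E))$. So
\begin{equation}\label{eq:submult}
y_N\le b\,\Gamma(N-k+1)\,y_k\qquad\text{for }1\le k\le N.
\end{equation}
Under (iv), this gives $N^{1/q}y_N\lesssim\|y\|_{\ell_q}\le\|M\chi_E\|_{\p,q}\lesssim\|\chi_E\|_\p$, which proves the claim.

Under (iii), put $U_0=\emptyset$ and consider
$$g=\sum_{k=1}^Nb^{-k}\chi_{U_k}\le2\sum_{k=1}^Nb^{-k}\chi_{U_k\setminus U_{k-1}}.$$
By Lemma \ref{lem:sums}(ii), $\|g\|_\p\lesssim N^{1/p^-}\|\chi_E\|_\p$. By \eqref{eq:density}, $\av g_R\ge2^{-n}Nb^{-N}$ on every maximal cube $R$ of $U_N$. Hence \eqref{eq:W} gives $\Gamma(N)\lesssim N^{1/p^--1}$, and the claim follows again.

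Fix $m\ge1$ with $b\,\Gamma(m+1)\le1/2$. Then $y_{k+m}\le y_k/2$ by \eqref{eq:submult}, so $y_k\lesssim2^{-k/m}\|\chi_E\|_\p$. This is (v) for $M_d$, with $\alpha=1-1/((n+1)m)$. Condition (v) for $M$ follows, since there are finitely many grids.

\emph{Step 2.} Assume (v). Choose $\sigma$ with $\max(\alpha,1/p^-)<\sigma<1$, and then $\delta>0$ with $(1+\delta)\alpha<\sigma$. Let $f\ge0$ be bounded with compact support, and put $E_j=\{f>2^j\}$. Then $Mf\le1+\sum_{j\ge0}2^{j+1}M\chi_{E_j}$. With $C_0=1+\sum_{j\ge0}2^{-j\delta}$, it follows that
$$\{Mf>C_0\}\subset\bigcup_{j\ge0}\{M\chi_{E_j}>2^{-j(1+\delta)-1}\}.$$
Since $\|\chi_D\|_{\sigma\p}=\|\chi_D\|_\p^{1/\sigma}$ for every set $D$, condition (v) gives
$$
\|\chi_{\{Mf>C_0\}}\|_{\sigma\p}\lesssim\sum_{j\ge0}2^{j(1+\delta)\alpha/\sigma}\|\chi_{E_j}\|_{\sigma\p}\le\sum_{j\ge0}2^{j(1+\delta)\alpha/\sigma-j}\|f\|_{\sigma\p}.
$$
The last series converges. By homogeneity and the Fatou property, $M$ is of weak type $\sigma\p$. Theorem \ref{thm:max} with $s=1/\sigma$ now gives (i).

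Finally, $M$ is sublinear and bounded on $L_\infty$, and all our spaces are lattices. So $M$ maps $(L_{\sigma\p},L_\infty)_{1-\sigma,q}$ boundedly to $(L_{\sigma\p,\infty},L_\infty)_{1-\sigma,q}$. Both spaces equal $L_{\p,q}$ by Corollary \ref{cor:lorentz}. This gives (iv) for all $q$.
\end{proof}

\begin{rem}
The condition $p^->1$ is necessary for (i), see \cite[Theorem 4.7.1]{DHHR}. So, for an arbitrary exponent, $M$ is bounded on $L_\p$ if and only if $p^->1$ and $M$ is of weak type $\p$.
\end{rem}

\begin{rem}
For $p^+<\infty$, the equivalence of (i) and (ii) is Diening's theorem \cite{D}, which we have not used. The idea of proving a reverse H\"older property of the weights $\tau^{p(x)}$ up to a summable error goes back to that paper. Jensen-type inequalities with summable errors also appear in \cite{DHHR,Sh,GOR}. Step 1 of Lemma \ref{lem:key} is a variant of the single-cube estimates in \cite{Ko,L10,ADK}. The use of submultiplicativity in \eqref{eq:submult} is in the spirit of Lerner and P\'erez \cite{LP}. The new point is that a summable error can be extracted from the weak type inequality alone, and without a bound on $p$.
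\end{rem}

\section{Open problems}

Theorem \ref{thm:marc} concerns operators with the same exponent in the domain and in the target, as in \cite{DHN}. The atoms used in its proof also give necessary conditions for operators from $L_{\pp i}$ to $L_{q_i(\cdot),\infty}$, but we have not classified the admissible quadruples of exponents.

When $p^-=1$, condition (ii) of Theorem \ref{thm:weakstrong} still implies that $M$ is of weak type $\p$. We do not know whether the converse holds in this case.

Finally, the interpolation parameter $q$ has been constant throughout. It would be interesting to characterize the boundedness of $M$ on $L_{\p,\q}$ with both indices variable. Theorem \ref{thm:weakstrong} treats the cases of constant $q$ and of $\q=\p$.

\end{document}
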